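# Twisted topological correspondences and Cartan subalgebras: a short proof by coordinate axes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a proper nondegenerate $C^*$-correspondence between commutative $C^*$-algebras whose Hilbert module comes from a vector bundle. Kettner proved that twisted topological models of $E$, normalizing atlases that diagonalize the left action, and Cartan subalgebras of $\mathcal K(E)$ that contain the left action are in bijection, up to isomorphism. We give a short, self-contained proof. Each of the three structures is a continuous choice of unordered coordinate axes in the fibres of the bundle. The one analytic step is to find the axes of a Cartan subalgebra, and we do this by taking the trace of its conditional expectation.

## 1. The theorem

Let $X$ and $Y$ be locally compact Hausdorff spaces. Let $V$ be a Hermitian vector bundle over an open subset of $X$. Its rank is finite, but need not be constant or bounded. Let $E=\Gamma_0(V)$ be the Hilbert $C_0(X)$-module of continuous sections vanishing at infinity, and let $\varphi:C_0(Y)\to\mathcal K(E)$ be a $*$-homomorphism such that $\varphi(C_0(Y))E$ has dense span. These are the proper, nondegenerate, $\sigma$-finitely generated and $\sigma$-projective correspondences of [Ke]. Write $\operatorname{Aut}(E)$ for the group of unitaries on $E$ that commute with $\varphi$.

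We recall the three kinds of objects from [Ke]. Two small points of convention are addressed in Section 4.

**Twisted correspondences.** A *proper twisted correspondence* $\mathbf Z=(Z,r,s,L)$ consists of a locally compact Hausdorff space $Z$, a proper continuous map $r:Z\to Y$, a local homeomorphism $s:Z\to X$ that is proper onto its image, and a Hermitian line bundle $L$ on $Z$. For continuous sections of $L$, and $f\in C_0(Y)$, $g\in C_0(X)$, put
$$\langle\xi,\eta\rangle(x)=\sum_{s(z)=x}\langle\xi(z),\eta(z)\rangle,\qquad (f\xi g)(z)=f(r(z))\,\xi(z)\,g(s(z)).$$
The sections with $\langle\xi,\xi\rangle\in C_0(X)$ form a $C^*$-correspondence $\Gamma_0(\mathbf Z)$. We say that $\mathbf Z$ is *associated to* $E$ if $\Gamma_0(\mathbf Z)\cong E$. An isomorphism $\mathbf Z\cong\mathbf Z'$ is a homeomorphism $Z\to Z'$ that respects $r$ and $s$ and lifts to an isomorphism of the line bundles.

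**Atlases.** An atlas of $V$ consists of relatively compact open sets $U_i$ covering the base, with continuous families of unitaries $h_i(x):\mathbb C^n\to V_x$ for $x\in U_i$. Here $n$ may depend on $i$. Let $N_n\cong\mathbb T^n\rtimes S_n$ be the group of unitary matrices that permute the coordinate axes of $\mathbb C^n$. The atlas is *normalizing* if the transition functions $g_{ij}=h_i^{-1}h_j$ take values in $N_n$. It *diagonalizes* $\varphi$ if all the matrices $h_i^{-1}\varphi(f)h_i$ are diagonal.

Two such atlases are *equivalent* if, on a common refinement, there are continuous maps $\rho_i:U_i\to N_n$ with $g'_{ij}=\rho_i^{-1}g_{ij}\rho_j$ such that the resulting bundle automorphism
$$T=h_i'\rho_i^{-1}h_i^{-1}\tag{1}$$
commutes with $\varphi$. The condition on the transition functions says exactly that (1) is independent of $i$.

**Cartan subalgebras.** A $C^*$-subalgebra $D\subset\mathcal K(E)$ is *Cartan* [R] if it is maximal abelian, contains an approximate unit, is the range of a faithful conditional expectation, and is regular. Regular means that the normalizers $\{a: aDa^*\cup a^*Da\subset D\}$ have dense span. Two Cartan subalgebras are *conjugate* if $D'=TDT^{-1}$ for some $T\in\operatorname{Aut}(E)$.

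**Theorem** (Kettner [Ke, Theorems 3.13, 4.5, 4.12 and Proposition 4.13]). *The following sets are in bijection:*

- **(a)** *isomorphism classes of proper twisted correspondences associated to $E$;*
- **(b)** *equivalence classes of normalizing atlases of $V$ that diagonalize $\varphi$;*
- **(c)** *conjugacy classes of Cartan subalgebras of $\mathcal K(E)$ that contain $\varphi(C_0(Y))$.*

*The map* (a)→(b) *trivializes $Z$ and $L$ locally. The map* (b)→(c) *takes the operators that are diagonal in every chart. Their composite* (a)→(c) *takes $C_0(Z)$, acting by multiplication. The bundle $L$ is trivial if and only if the corresponding class in* (b) *contains an atlas whose transition functions take values in the permutation matrices.*

## 2. Earlier work and what is new

Kaliszewski, Patani and Quigg characterized untwisted topological graph correspondences by continuous choices of orthonormal bases that diagonalize the left action [KPQ, Theorem 6.4 and Corollary 6.5]. Frausino, Ng and Sims characterized the underlying modules, in the compact case, by permutation-valued atlases [FNS, Corollary 6.2]. In algebraic geometry, Auffarth and Biswas characterized direct images of line bundles under étale maps by Cartan subalgebra bundles of the endomorphism bundle [AB].

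Li and Renault classified Cartan subalgebras of homogeneous $C^*$-algebras by principal bundles [LR, Section 2]. They start from the fact that the fibres of a Cartan subalgebra are maximal abelian, for which they refer to Gregson's thesis. This fact can also be obtained from [R, Proposition 6.1], which rests on the groupoid model.

The only earlier proof of the full theorem that I know is Kettner's. It occupies Sections 2–4 and the appendix of [Ke] and uses some twenty auxiliary results. It first classifies twisted coverings by principal bundles, and then builds each side of the triangle separately. Along the way it uses the Li–Renault classification, local lifts from $\operatorname{Aut}(M_n)$ to $U(n)$, a lifting theorem of Fell, branched coverings, and the Serre–Swan theorem over the spectrum of $D$.

What is new here is the proof, which uses none of these. It has two ingredients.

1. **One object replaces the three comparisons.** We identify (a), (b) and (c) with the same set of orbits of *axis systems*. The space $Z$ is the set of axes itself and $L$ is the tautological line bundle, so neither has to be glued from cocycles or recovered from a spectrum. The triangle commutes by construction. Axis systems are a projective version of the orthonormal bases of [KPQ].
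2. **A trace argument replaces the structure theory of Cartan subalgebras.** A conditional expectation is a continuous field of idempotent linear maps, so its range has locally constant dimension. This proves the fact about fibres that [LR] quotes, and it needs neither regularity nor faithfulness. I claim no priority for that fact. The passage from projections to frames in the same step follows [LR, Lemma 2.1].

No result from the references is used below.

## 3. Proof

If $\mathbf Z$ is associated to $E$, then $s(Z)$ is the open set on which the inner products of $E$ do not all vanish. This is the set $\{x:V_x\ne0\}$. Replacing $X$ by it, we may assume that $V$ has positive rank on all of $X$ and that source maps are surjective.

A *frame* means a continuous orthonormal frame $e_1,\dots,e_n$ over an open set $U$. We write $e_{kl}$ for its matrix units. We use two standard facts.

**(F1)** *For Hermitian vector bundles $W,W'$, every $C_0(X)$-linear map $T:\Gamma_0(W)\to\Gamma_0(W')$ is given by a continuous field of linear maps $T_x:W_x\to W'_x$.*

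Indeed, let $w_k\in\Gamma_0(W)$ restrict to a frame over $U$, and write $\xi=\sum c_kw_k$ on $U$. For $g\in C_c(U)$ we have $gT\xi=\sum gc_kTw_k$. Hence $T\xi=\sum c_kTw_k$ on $U$.

In particular, isomorphisms of our $C^*$-correspondences are the unitary bundle isomorphisms that intertwine the left actions.

**(F2)** *$\mathcal K(E)=\Gamma_0(\operatorname{End}V)$. For any frames whose domains $U$ cover $X$, the sections $ge_{kl}$ with $g\in C_c(U)$ have dense span in this algebra.*

Density in $\Gamma_0(\operatorname{End}V)$ follows from finite partitions of unity on compact sets. The equality follows because the operator norm is the supremum norm, every operator $\xi\langle\eta,\cdot\rangle$ lies in $\Gamma_0(\operatorname{End}V)$, and every $ge_{kl}$ is such an operator.

**Definition.** An *axis system* on $V$ is a set $\mathcal A=\bigsqcup_x\mathcal A_x$ of one-dimensional subspaces of the fibres $V_x$ such that near every point there is a frame with
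$$\mathcal A_y=\{\mathbb Ce_1(y),\dots,\mathbb Ce_n(y)\}.$$
Such frames are called *adapted*. The system is *invariant* if every $\varphi(f)$ maps each of its lines into itself.

The group $\operatorname{Aut}(E)$ acts on the invariant axis systems. Let $\Omega$ be the set of orbits. We identify each of (b), (c) and (a) with $\Omega$.

### Step 1. Atlases

A chart is the same thing as a frame. An atlas is normalizing exactly when its frames span the same lines on overlaps, that is, when they are adapted to a single axis system $\mathcal A$. It diagonalizes $\varphi$ exactly when $\mathcal A$ is invariant. Every axis system has an atlas of adapted frames.

If two such atlases are equivalent, then the map $T$ in (1) lies in $\operatorname{Aut}(E)$ and $T\mathcal A=\mathcal A'$. Conversely, suppose that $T\in\operatorname{Aut}(E)$ and $T\mathcal A=\mathcal A'$. Then $\rho_i=h_i^{-1}T^{-1}h_i'$ is continuous, takes values in $N_n$, and satisfies (1). So (b) is identified with $\Omega$.

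### Step 2. Cartan subalgebras

For an axis system $\mathcal A$ put
$$D_{\mathcal A}=\{a\in\mathcal K(E): a(x)\ell\subset\ell\ \text{ for all }x\in X,\ \ell\in\mathcal A_x\}.$$
This is the abelian $C^*$-algebra of operators that are diagonal in all adapted frames.

It contains the sections $ge_{kk}$ of adapted frames, so its values at $x$ fill the diagonal algebra of $\mathcal A_x$. Hence it is maximal abelian and it determines $\mathcal A$. It contains $C_0(X)1$, and therefore an approximate unit. The sections $ge_{kl}$ normalize it, so it is regular by (F2). Taking the diagonal part of a matrix does not depend on the adapted frame, and defines a faithful conditional expectation onto it. Thus $D_{\mathcal A}$ is Cartan.

The converse is the main point of the proof.

**Lemma.** *Let $D\subset\mathcal K(E)$ be a maximal abelian $C^*$-subalgebra that is the range of a conditional expectation $P$. Then $D=D_{\mathcal A}$ for some axis system $\mathcal A$.*

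*Proof.* By maximality, $D$ contains the central subalgebra $C_0(X)1$. Since $P$ is a $D$-bimodule map, it is $C_0(X)$-linear. By (F1) it is a continuous field of idempotent linear maps $P_x$ on the finite-dimensional spaces $\operatorname{End}V_x$. The range of $P_x$ is the unital abelian $*$-algebra $D_x=\{d(x):d\in D\}$. Therefore
$$\dim D_x=\operatorname{Tr}P_x$$
is a continuous function of $x$, and so it is locally constant.

Fix $x$, and let $q_1,\dots,q_m$ be the minimal projections of $D_x$. Choose a self-adjoint $d\in D$ with $d(x)=\sum_k kq_k$. Choose continuous real functions $\chi_k$ supported in $(k-\frac12,k+\frac12)$ and equal to $1$ on $[k-\frac14,k+\frac14]$. Put $p_k=\chi_k(d)\in D$, so that $p_k(x)=q_k$.

There is an open neighbourhood $U$ of $x$, on which $V$ has constant rank $n$, such that for all $y\in U$:

- the spectrum of $d(y)$ lies within $\frac14$ of $\{1,\dots,m\}$;
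- every $p_k(y)$ is nonzero;
- $\dim D_y=m$.

For such $y$, the $p_k(y)$ are therefore mutually orthogonal projections that form a basis of $D_y$.

Let $a\in\mathcal K(E)$ vanish outside $U$. Then $p_kap_k$ commutes with $D$ at every point, so it lies in $D$ by maximality. Evaluating at $x$ gives
$$q_k\operatorname{End}(V_x)\,q_k\subset D_x.$$
Since $D_x$ is abelian, each $q_k$ has rank one. Hence $m=n$, and each $p_k(y)$ with $y\in U$ has rank one as well.

Choose $\xi_k\in E$ with $q_k\xi_k(x)\neq0$. Near $x$, the vectors
$$e_k(y)=\frac{p_k(y)\xi_k(y)}{\|p_k(y)\xi_k(y)\|}$$
form a frame whose lines are the ranges of the minimal projections of $D_y$. As $x$ was arbitrary, these ranges form an axis system $\mathcal A$. We have $D\subset D_{\mathcal A}$, and maximality gives equality. ∎

So $\mathcal A\mapsto D_{\mathcal A}$ is a bijection from axis systems to Cartan subalgebras. By definition, $D_{\mathcal A}$ contains $\varphi(C_0(Y))$ exactly when $\mathcal A$ is invariant, and $TD_{\mathcal A}T^{-1}=D_{T\mathcal A}$ for $T\in\operatorname{Aut}(E)$. So (c) is identified with $\Omega$.

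### Step 3. Twisted correspondences

Recall that a surjective local homeomorphism of locally compact Hausdorff spaces is proper if and only if it is a covering with finite fibres.

**From a correspondence to axes.** Let $\mathbf Z=(Z,r,s,L)$ be proper. Each point of $X$ has a neighbourhood $U$ over which $Z$ is a disjoint union of sheets $\sigma_1,\dots,\sigma_n:U\to Z$. After shrinking $U$, the bundle $L$ has a continuous unit section $u$ over $s^{-1}(U)$. Put
$$(s_*L)_x=\bigoplus_{s(z)=x}L_z,\qquad e_k=u\circ\sigma_k.\tag{2}$$
Two such families $(e_k)$ differ locally by a fixed permutation and continuous phases. They are therefore frames for a Hermitian vector bundle $s_*L$, in which the lines $L_z$ form an axis system.

A continuous section $\xi$ of $L$ is the same thing as a continuous section $x\mapsto(\xi(z))_{s(z)=x}$ of $s_*L$. Thus $\Gamma_0(\mathbf Z)=\Gamma_0(s_*L)$, with $f\in C_0(Y)$ acting on $L_z$ by $f(r(z))$. By (F1), $\mathbf Z$ is associated to $E$ exactly when there is a unitary bundle isomorphism $S:s_*L\to V$ with
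$$\varphi(f)Sv=f(r(z))\,Sv\qquad(v\in L_z,\ f\in C_0(Y)).\tag{3}$$
In that case $\{SL_z:z\in Z\}$ is an invariant axis system on $V$.

Two choices of $S$ differ by an element of $\operatorname{Aut}(E)$. In an isomorphism $\mathbf Z\cong\mathbf Z'$, the map of line bundles can be made unitary by dividing it by its pointwise norm. It then gives a unitary $s_*L\cong s'_*L'$ that preserves axes and left actions. So we have a well-defined map from (a) to $\Omega$.

**Surjectivity.** Let $\mathcal A$ be an invariant axis system, topologized as a subspace of the projective bundle of $V$, which is Hausdorff. Over the domain $U$ of an adapted frame, $\mathcal A$ is the union of the $n$ disjoint continuous sections $y\mapsto\mathbb Ce_k(y)$, so it is homeomorphic to $U\times\{1,\dots,n\}$. Hence $\mathcal A$ is locally compact Hausdorff, and its projection $s:\mathcal A\to X$ is a covering with finite fibres. Let $L$ be the tautological line bundle, $L_\ell=\ell$. It has the local unit sections
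$$\mathbb Ce_k(y)\longmapsto e_k(y).\tag{4}$$

On each $\ell\in\mathcal A$ the algebra $C_0(Y)$ acts by a character, which is nonzero by nondegeneracy. This character is evaluation at a unique point $r(\ell)\in Y$. For every $f\in C_0(Y)$ the function
$$f\big(r(\mathbb Ce_k(y))\big)=\langle e_k(y),\varphi(f)(y)e_k(y)\rangle$$
is continuous in $y$, so $r$ is continuous.

Given a compact $K\subset Y$, choose $f\in C_0(Y)$ equal to $1$ on $K$. Then $r^{-1}(K)$ is a closed subset of
$$s^{-1}\{x:\|\varphi(f)(x)\|\ge1\}.$$
This set is compact, because $\varphi(f)$ vanishes at infinity and $s$ is proper. So $r$ is proper.

We have built a proper twisted correspondence $\mathbf Z_{\mathcal A}=(\mathcal A,r,s,L)$. Summation $\bigoplus_{\ell\in\mathcal A_x}\ell\to V_x$ is unitary and carries the frames given by (2) and (4) to adapted frames. It is therefore a bundle isomorphism $S$, and it satisfies (3). Thus $\mathbf Z_{\mathcal A}$ is associated to $E$, with axis system $\mathcal A$.

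**Injectivity.** Suppose that $\mathbf Z$ and $S$ give the axis system $\mathcal A$. The bijection $z\mapsto SL_z$ from $Z$ to $\mathcal A$ respects $s$ and carries sheets to sheets, so it is a homeomorphism. It respects $r$ by (3). The maps $S:L_z\to SL_z$ lift it to the line bundles, carrying the local sections $u$ to sections of the form (4). Hence $\mathbf Z\cong\mathbf Z_{\mathcal A}$.

If $\mathbf Z$ and $\mathbf Z'$ give the same orbit, we can compose $S$ with an element of $\operatorname{Aut}(E)$ so that they give the same $\mathcal A$. Then $\mathbf Z\cong\mathbf Z_{\mathcal A}\cong\mathbf Z'$. So (a) is identified with $\Omega$.

### Step 4. The triangle and the twist

All three bijections pass through $\Omega$, so they form a commutative triangle. They are the maps in the statement. The atlas of $\mathbf Z$ consists of the frames (2), and the Cartan subalgebra of an atlas consists of the operators diagonal in its frames. A continuous field of operators that is diagonal in the frames (2) is multiplication by a continuous function on $Z$. Since $s$ is proper, the field vanishes at infinity exactly when the function does.

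If $L$ is trivial, use one global unit section $u$ in (2). The resulting frames differ only by permutations. Conversely, if the frames of an atlas differ only by permutations, then the sections (4) agree on overlaps and trivialize $L$. This proves the theorem. ∎

## 4. Complements

**Principal bundles.** The classification from which Kettner's proof starts [Ke, Theorem 2.9] is now a consequence.

**Corollary.** *Isomorphism classes of $n$-sheeted coverings $Z\to X$ with a Hermitian line bundle $L$ on $Z$ are in bijection with isomorphism classes of principal $N_n$-bundles over $X$. The bundle $L$ is trivial exactly when the structure group reduces to $S_n$.*

*Proof.* With $r$ and $\varphi$ omitted, Step 3 identifies the first set with the unitary isomorphism classes of pairs $(V,\mathcal A)$, where $V$ has rank $n$.

Given such a pair, the unitaries $h:\mathbb C^n\to V_x$ that carry the coordinate axes to $\mathcal A_x$ form a principal $N_n$-bundle. Conversely, a principal $N_n$-bundle $F$ gives the Hermitian bundle $F\times_{N_n}\mathbb C^n$ with its coordinate axes. The maps $[h,v]\mapsto hv$ and $p\mapsto(v\mapsto[p,v])$ show that these constructions are mutually inverse. Local sections of the principal bundle are adapted frames, so the last assertion follows from Step 4. ∎

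**Which Cartan axioms matter.** By Step 2, a maximal abelian subalgebra of $\mathcal K(E)$ is Cartan as soon as it is the range of a conditional expectation. That expectation is also unique, since $P_x(e_{kl})=e_{kk}P_x(e_{kl})e_{ll}=0$ for $k\ne l$. The theorem therefore also holds with the definition in the introduction of [Ke], which asks for a unique expectation.

The expectation cannot be dropped. In $C([-1,1],M_2)$, take the functions $a$ such that $a(t)$ commutes with $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ for $t\ge0$ and with $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for $t\le0$. They form a maximal abelian subalgebra whose fibre at $0$ is $\mathbb C1$.

**Unitary charts.** We took charts to be unitary, as is implicit in [Ke, Remark 3.5]. Allowing arbitrary linear charts does not change the set (b). To see this, take a normalizing atlas of linear charts that diagonalizes $\varphi$.

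Since the $g_{ij}$ are unitary, $b=h_ih_i^*$ is independent of $i$. The homomorphism $\Delta_i=h_i^{-1}\varphi(\cdot)h_i$ is diagonal, hence a $*$-homomorphism. As $h_i$ intertwines the $*$-representations $\Delta_i$ and $\varphi$, the operator $b$ commutes with $\varphi$. The charts $b^{-1/2}h_i$ are therefore unitary and have the same $g_{ij}$ and $\Delta_i$. Equivalence of atlases depends only on these data.

**Unbounded rank.** Our condition $\langle\xi,\xi\rangle\in C_0(X)$ in the definition of $\Gamma_0(\mathbf Z)$ is Katsura's [Ka]. In [Ke, Definition 2.12] the underlying space is described as $\Gamma_0(L)$. The two agree when the number of sheets is bounded. In general, Katsura's condition is needed for the inner product to take values in $C_0(X)$.
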